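\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\JV}{\mathcal J_V^{\mathbb C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[A Formula for Relative Gromov-Taubes Invariants]{A Closed Formula for Relative Ruan and Gromov-Taubes Invariants of Symplectic 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a connected symplectic surface of genus $g$ in a closed symplectic 4-manifold. We give a closed formula for the Ruan and Gromov-Taubes invariants of a class $A$ relative to $V$ in terms of absolute invariants of the two classes $A$ and $A-V$. It holds when $V$ is stable, and for arbitrary $V$ when $A\cdot V\ge 2g-1$, under a condition on exceptional spheres which is empty for minimal manifolds. In particular the invariants depend only on the homology class of $V$, which answers a question of Dorfmeister and Li in this range. We also show that for non-stable $V$ and $A\cdot V=2g-4$ the count of embedded curves need not be an invariant.
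\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counts of pseudoholomorphic curves have supplied symplectic invariants since the work of Gromov \cite{Gr}. In dimension four one can count embedded curves rather than maps. Ruan \cite{R} did this for connected curves. Taubes \cite{T1} treated disconnected curves and identified his count with the Seiberg-Witten invariant \cite{T2}. Counts relative to a symplectic hypersurface $V$ were developed for maps in \cite{LR} and \cite{IP1}, and for embedded curves in a 4-manifold by Dorfmeister and Li \cite{DL}.

The main theorem of \cite{DL} asserts that the relative counts are deformation invariants of $(X,V,\omega)$ when $V$ is \emph{stable}, meaning $V^2\ge g-1$ for $V$ of genus $g$. That paper leaves the non-stable case open, gives no general method of computation, and asks whether the invariants depend only on the homology class of $V$. The question was prompted by Gromov-Witten theory, where relative invariants are recovered from absolute descendant invariants by a triangular recursion (\cite{MP}, \cite{HLR}). On the gauge theoretic side, Farajzadeh-Tehrani and Safari \cite{FS} construct relative Seiberg-Witten invariants which they expect to count relative curves, subject to a regularity assumption on tunneling spaces.

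In this paper we compute the relative invariants. Put $l=A\cdot V$. Let $\alpha$ be a collection of point and loop constraints in $X\setminus V$, and impose in addition $b$ points and a collection $\xi$ of loops on $V$. We prove
\[
GT^V_A(\alpha;\eta^b\xi)=Gr_A(\alpha\,U^b\xi)-\sum_{i=0}^{b+g-1-l}Gr_{A-V}\Big(\alpha\,U^{b+g-1-l-i}\,\frac{\theta^i}{i!}\,\xi\Big),
\]
together with a version for connected curves. Here $Gr$ is Taubes' invariant, $U$ and $\eta$ are the point classes of $X$ and $V$, and $\theta$ is the theta class of $V$. The formula holds for stable $V$, and also for \emph{every} $V$ when $l\ge 2g-1$. We assume that $A-V$ does not force a multiply covered exceptional sphere. The precise statement is Theorem \ref{main}. It implies deformation invariance and answers the question above. For $b^+>1$ it reduces the whole relative invariant to the integer $SW(A)-SW(A-V)$.

Some care is needed about what is counted. The theorem of \cite{DL} is stated for all almost complex structures preserving $V$, and in that generality it is false (Example \ref{ex1}). We impose the condition of Ionel and Parker that the normal operator of $V$ be complex linear. For contact orders above one, non-reduced solutions must also be included in the count (Example \ref{ex3}).

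One would like to drop stability for every class $A$. This is impossible: Example \ref{ex2} has $V^2=g-2$ and $l=2g-4$, and its count is not invariant. Thus the stability bound is sharp, and the bound $2g-1$ can be lowered by at most two. We do not settle the values $2g-3$ and $2g-2$ for non-stable $V$, and we do not treat the rim tori refinement.

The shape of the formula has precedents. For $b>l$ its left side vanishes, and what remains is a relation of the kind found by Ozsv\'ath and Szab\'o \cite{OS}. D\"urr and Okonek \cite{DO} proved an algebraic version of that relation, using the exact sequence that appears in Section \ref{local}. We handle multiply covered tori by crossing walls until the almost complex structure is integrable. This strategy is due to Usher \cite{U}, and the induction which organizes it is modeled on the cluster argument of Ionel and Parker \cite{IP2}. Symmetric products and Gromov-Taubes invariants are combined for a different purpose in Chen's work on the embedded contact homology of circle bundles \cite{Ch}.

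Section \ref{setup} gives the definitions and the main result. Section \ref{structure} describes the curves which fall into $V$, by means of an almost complex version of Abel's theorem. Section \ref{local} finds the contribution of a curve containing $V$, and Section \ref{proof} derives the formula by moving one point constraint at a time off $V$. Consequences are drawn in Section \ref{calc}, and the examples are in Section \ref{examples}.

\section{Relative Submanifolds and their Invariants}\label{setup}

Let $(X,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$. Let $V\subset X$ be a connected symplectic surface of genus $g$, and write $V$ also for its class. Fix $A\in H_2(X;\mathbb Z)$ with $A\cdot V\ge0$, and put
\[
n=V^2,\qquad l=A\cdot V,\qquad B=A-V,\qquad d_A=\tfrac12(A^2-K\cdot A).
\]
The adjunction formula gives
\begin{equation}\label{dAB}
d_A-d_B=l-g+1 .
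\end{equation}
Cohomology has rational coefficients, and dimensions of moduli spaces are real.

\subsection{Almost Complex Structures}

Let $J$ be $\omega$-tame with $V$ holomorphic. Deformations of $V$ are governed by a real linear Cauchy-Riemann operator $D_V$ on the normal bundle $N$. Let $\JV$ be the set of those $J$ for which $D_V$ is complex linear, as in \cite{IP1}. For such $J$ the bundle $N$ is holomorphic, and we write $J_N$ for the complex structure of its total space.

Choose a tubular neighborhood with projection $\pi$ to $V$, such that $J=J_N$ along $V$. In $J_N$-holomorphic coordinates $(z,w)$, with $w$ linear on the fibers, the $(1,0)$-forms of $J$ are spanned by
\begin{equation}\label{normal}
dz-a\,d\bar z-c\,d\bar w,\qquad dw-F\,d\bar z-e\,d\bar w .
\end{equation}
The coefficients are the components of a tensor which vanishes on $V$. The normal operator is $\db s-F_ws-F_{\bar w}\bar s$. So our condition reads
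\begin{equation}\label{decay}
a,c,e=O(|w|),\qquad F=O(|w|^2).
\end{equation}

The description \eqref{normal} applies near any embedded curve, once a holomorphic structure on its normal bundle is chosen. Two such tensors can be interpolated by a cutoff function in a thin neighborhood of the curve. This is a $C^0$-small change, so it preserves tameness. We write $J_F$ for the structure with $a=c=e=0$. Its fibers and its projection are holomorphic, and the graph of $s$ is a $J_F$-curve exactly when $\db s=F(s)$.

\subsection{The Absolute Invariants}

A \emph{current} is a finite sum $\sum m_iC_i$ of distinct irreducible $J$-holomorphic curves with positive integer coefficients. The currents in class $A$ form a compact space $\M_A$ in the weak topology.

A current is \emph{good} if the $C_i$ are embedded and disjoint, and $m_i=1$ unless $C_i$ is a torus of square zero. A good current is \emph{nondegenerate} if its normal operators are surjective and, for each such torus, the operator is invertible on all unbranched covers of degree at most $m_i$.

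Let $\mathbb A(X)=\mathbb Q[U]\otimes\Lambda^*H_1(X)$. The class $U$ has degree 2 and requires a current to contain a point. A class in $H_1(X)$ has degree 1 and requires it to meet a loop. Constraints are co-oriented by slant product with the universal curve, and are taken in the order written.

We use the following results of Taubes \cite{T1}; see \cite{McD} for tame structures.
\begin{itemize}
\item[(T1)] The nondegenerate good currents form an open subset of $\M_A$. It is an oriented manifold of dimension $2d_A$, on which the multiplicities and classes of the components are locally constant. It carries a locally constant integer weight. A rigid component with complex linear normal operator has weight $1$, whatever its multiplicity.
\item[(T2)] For generic data, the weighted number $Gr_A(\alpha)$ of good currents satisfying $\alpha\in\mathbb A(X)$ is a deformation invariant. It is defined to be zero unless $\deg\alpha=2d_A$. It can be computed with any data for which all solutions are good, nondegenerate and transversally cut out.
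\item[(T3)] Fix any tame $J$ and $d_A$ points, and let $S$ be a compact open subset of the set of currents through the points. The weighted number $\#S$ of good solutions near $S$, for generic nearby data, is well defined. It is additive in $S$ and multiplicative over disjoint supports. It is constant when $S$ varies as a compact open subset of the solutions for a path of data.
\end{itemize}
Statement (T3) is the local form of (T2). It is what Taubes' cobordism proves, since his weights balance at each bifurcation separately.

Two partial counts are invariant by the same cobordism. The Ruan invariant $Ru_A$ counts connected embedded curves of multiplicity one. It is defined when $A\neq0$ is not \emph{multiply toroidal}, that is, not a proper multiple of a class $T$ with $T^2=K\cdot T=0$. The number $Gr^+_B$ counts the good currents each of whose components has positive intersection number with the class $V$. In particular $Gr_0(1)=Gr^+_0(1)=1$.

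\subsection{The Relative Counts}

For $J\in\JV$, let $\M_A^\circ$ consist of the good currents whose components are different from $V$ and transverse to it. Intersection with $V$ defines a map $\M_A^\circ\to\Sym^lV$.

\begin{definition}
For $\alpha\in\mathbb A(X)$ and $\beta\in H^*(\Sym^lV)$, let $GT^V_A(\alpha;\beta)$ be the weighted number of $C\in\M_A^\circ$ such that
\begin{enumerate}
\item $C$ meets generic points and loops in $X\setminus V$ representing $\alpha$, and
\item $C\cap V$ lies on a generic cycle dual to $\beta$.
\end{enumerate}
It is zero unless $\deg\alpha+\deg\beta=2d_A$. Define $Ru^V_A(\alpha;\beta)$ in the same way, using only connected curves of multiplicity one.
\end{definition}

Slant product of the universal divisor with a point of $V$ gives a class $\eta\in H^2(\Sym^lV)$. Slant product with $\gamma\in H_1(V)$ gives a class of degree one, also written $\gamma$. These classes generate $H^*(\Sym^lV)$ \cite{Mac}. The monomial $\eta^b\gamma_1\cdots\gamma_q$ prescribes $b$ points and $q$ loops on $V$. Up to ordering conventions, this is the count of \cite{DL} with all contact orders equal to one. Higher contact orders are discussed in Section \ref{calc}.

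Let $\theta=\sum a_ib_i\in\Lambda^2H_1(V)$ for a symplectic basis $a_i,b_i$. Put $\theta_i=\theta^i/i!$ for $i\ge0$ and $\theta_i=0$ for $i<0$. Elements of $\Lambda^*H_1(V)$ keep their names when mapped to $\mathbb A(X)$.

\subsection{Main Result}

\begin{theorem}\label{main}
Assume that
\begin{itemize}
\item[(A)] $V^2\ge g-1$ or $A\cdot V\ge 2g-1$, and
\item[(B)] $(A-V)\cdot E\ge-1$ for every exceptional class $E$ with $E\cdot V\ge0$.
\end{itemize}
Then for generic $J\in\JV$ the relative counts are finite. For all $\alpha\in\mathbb A(X)$, $b\ge0$ and $\xi\in\Lambda^*H_1(V)$,
\begin{equation}\label{formula}
GT^V_A(\alpha;\eta^b\xi)=Gr_A(\alpha\,U^b\xi)-\sum_{i=0}^{b+g-1-l}Gr_{A-V}\big(\alpha\,U^{b+g-1-l-i}\,\theta_i\,\xi\big).
\end{equation}
If $A$ is nonzero and not multiply toroidal, then also
\begin{equation}\label{formulaRu}
Ru^V_A(\alpha;\eta^b\xi)=Ru_A(\alpha\,U^b\xi)-\sum_{i=0}^{b+g-1-l}Gr^+_{A-V}\big(\alpha\,U^{b+g-1-l-i}\,\theta_i\,\xi\big).
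\end{equation}
In particular these numbers are invariant under deformations of $(\omega,V)$.
\end{theorem}

Condition (A) is empty when $V$ is a sphere, and (B) is empty when $X$ is minimal. The theorem holds equally for generic compatible structures in $\JV$. The genericity arguments are the same, and tame structures are needed only for the auxiliary deformations in Section \ref{local}.

\section{The Structure of the Relative Moduli Space}\label{structure}

We first find the limits of the divisors $C\cap V$ when $C$ acquires $V$ as a component. We then show that these limits have codimension two.

\subsection{Abel's Theorem}

Write a current as $C=kV+C_0$, where $C_0$ does not contain $V$. Define
\[
L(C)=N^k\otimes\cO_V(C_0\cap V)\in\Pic(V).
\]

\begin{lemma}\label{abel}
Let $J_\nu\to J$ satisfy \eqref{decay} for one bundle $N$ and one tubular neighborhood. If $J_\nu$-currents $C_\nu$ converge to $C$, then $L(C_\nu)\to L(C)$.
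\end{lemma}

\begin{proof}
After passing to subsequences and subtracting a multiple of $V$, we may assume that no $C_\nu$ contains $V$. Write $C=kV+C_0$. Let $\phi$ be a holomorphic 1-form on $V$, and let $\rho$ be a cutoff function equal to 1 near $V$. The form
\[
\Omega=\frac{\rho}{2\pi i}\,\frac{dw}{w}\wedge\pi^*\phi
\]
does not depend on the holomorphic trivialization of $N$. The form $d\Omega$ is smooth and vanishes near $V$.

Consider a $J_\nu$-complex line near $V$, and let $\zeta$ be the length of the normal component of a unit vector in it. By \eqref{normal} and \eqref{decay}, on this line
\[
(dz)^{0,1}=O(|w|),\qquad (dw)^{0,1}=O(|w|^2+|w|\zeta),\qquad (dw)^{1,0}=O(\zeta+|w|^2).
\]
Hence $\Omega=O(\zeta+|w|)$ on the line, uniformly in $\nu$.

On complex lines, $\zeta^2$ is the restriction of a smooth 2-form, and it vanishes on $TV$. Weak convergence therefore gives
\[
\limsup_\nu\int_{C_\nu\cap\{|w|<\delta\}}\zeta^2\le\int_{C_0\cap\{|w|\le\delta\}}\zeta^2 ,
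\]
and the right side tends to zero with $\delta$. By the Cauchy-Schwarz inequality and the area bound, the region $|w|<\delta$ contributes uniformly little to $\int_{C_\nu}\Omega$. Thus
\begin{equation}\label{omega}
\int_{C_\nu}\Omega\longrightarrow\int_{C_0}\Omega .
\end{equation}

Choose a nonzero meromorphic section $\tau$ of $N$. Let $\Gamma_\nu$ be the graph of $\tau/\nu$ minus the fibers over its poles, counted with multiplicity. Then $\Gamma_\nu\to V$ and $\Gamma_\nu\cap V=\operatorname{div}\tau$. Since $\Omega$ has type $(2,0)$ for $J_N$, it vanishes on $\Gamma_\nu$.

The cycles $Y_\nu=C_\nu-C_0-k\Gamma_\nu$ of the tubular neighborhood have bounded mass and tend weakly to zero, so they tend to zero in the flat norm. Hence, on a tube containing the support of $\rho$, they bound integral chains $R_\nu$ whose mass tends to zero.

Let $R$ be a chain bounding $Y_\nu$ and transverse to $V$. Then $R\cap V$ bounds $Y_\nu\cap V$, and Stokes' theorem with the residue of $\Omega$ gives
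\[
\pm\int_{R\cap V}\phi=\int_{Y_\nu}\Omega-\int_R d\Omega .
\]
Replacing $R$ by $R_\nu$ changes the right side, as a functional of $\phi$, by a period. By \eqref{omega}, the Abel-Jacobi image of
\[
Y_\nu\cap V=C_\nu\cap V-C_0\cap V-k\operatorname{div}\tau
\]
tends to zero. This is the claim.
\end{proof}

Define
\[
\cP=\{(C',D)\in\M_B\times\Sym^lV:\ \cO(D)\cong L(V+C')\}.
\]
Let $\widehat\M_A\subset\M_A\times\Sym^lV$ consist of the pairs $(C,C\cap V)$ with $V\not\subset C$, together with the pairs $(V+C',D)$ with $(C',D)\in\cP$. By Lemma \ref{abel} and the stability of local intersection numbers, $\widehat\M_A$ is compact. We regard $\cP$ as a closed subset of it.

\subsection{Generic Almost Complex Structures}

A generic $J\in\JV$ has the following properties.
\begin{itemize}
\item[(G1)] The irreducible curves $C\ne V$ in a given class form countably many manifolds of dimension at most $2d_C$, on each of which the contact orders with $V$ are fixed. Equality holds only for embedded curves transverse to $V$, and these have surjective normal operator.
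\item[(G2)] The normal operator of each square zero torus is invertible on all its unbranched covers.
\item[(G3)] If $n=g-1$, then $H^0(N)=H^1(N)=0$.
\item[(G4)] The equation defining $\cP$ is transversally cut out on each stratum of $\M_B\times\Sym^lV$.
\end{itemize}
In (G4) we stratify by the type of $C'$, and by whether $D$ is non-reduced, has $H^1(\cO(D))\neq0$, or meets a component of $C'$ other than $V$.

Property (G1) is the usual transversality theorem, with $J$ varied off $V$; see \cite{IP1}. With adjunction it gives $d_C\ge0$, and $C^2\ge0$ unless $C$ is an exceptional sphere.

For (G2) on a torus other than $V$, Taubes' argument \cite{T1} needs one perturbation, supported off $V$, which makes the operator invertible on a given cover. To find one, remove the antilinear term outside a tiny neighborhood of $V$ and make the complex linear part generic. What remains of the antilinear term is small in $L^p$.

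Properties (G3), and (G2) for $V$ itself, hold for generic $N$.

For (G4), add $\mu w$ to $F$ near $V$, where $\mu$ is a $(0,1)$-form supported in a small disc of $V$ missing the other components of $C'$. This keeps $C'$ holomorphic and changes $N$ in an arbitrary direction of $\Pic(V)$. Since $N$ occurs in $L(V+C')$ with a positive exponent, the Sard-Smale theorem applies.

From now on $J$ is generic and (A) and (B) hold. Call the case $n=g-1\ge0$, $l=2g-2$ the \emph{borderline case}. Let $\M_B^*=\M_B^\circ$, except that in the borderline case we add the good currents having $V$ as a component. All elements of $\M_B^*$ are nondegenerate.

\begin{lemma}\label{dim}
\begin{enumerate}
\item The strata of $\M_B\setminus\M_B^*$ have dimension at most $2d_B-2$.
\item The strata of $\widehat\M_A\setminus\M_A^\circ$ have dimension at most $2d_A-2$.
\item If $l<g$, then $\cP=\emptyset$. If $l<g-1$, then $\M_B=\emptyset$.
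\item Apart from strata of dimension at most $2d_A-4$, the pairs in $\cP$ have $C'\in\M_B^*$ and $D$ reduced, with $H^1(\cO(D))=0$ and $D$ disjoint from the components of $C'$ other than $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'=jV+C_0\in\M_B$, where $C_0=\sum m_iC_i$ does not contain $V$, and put $d_i=d_{C_i}$. The stratum of $C'$ has dimension at most $2\sum d_i$. By adjunction,
\begin{equation}\label{count}
2d_B=(B-K)\cdot C'=j(l-2g+2)+\sum m_i\,(B-K)\cdot C_i .
\end{equation}
If $C_i^2\ge0$, then
\[
(B-K)\cdot C_i=2d_i+(m_i-1)C_i^2+C_i\cdot(C'-m_iC_i)\ge 2d_i .
\]
If $C_i$ is exceptional, then $(B-K)\cdot C_i=B\cdot C_i+1\ge0=2d_i$ by (B).

Suppose that $j=0$. Then $d_B\ge\sum d_i$. If equality holds, each non-exceptional $C_i$ is disjoint from the other components, and has $m_i=1$ unless it is a square zero torus. Each exceptional $C_i$ then has $B\cdot C_i=-1$. Two exceptional components cannot meet, because their sum would have nonnegative intersection with every component, and so with $B$. Hence they too are disjoint from the rest and have multiplicity one. By (G1), a stratum of dimension $2d_B$ lies in $\M_B^\circ$.

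Suppose that $j\ge1$. If $l\ge2g-1$, then \eqref{count} gives $d_B>\sum d_i$. Otherwise $g\ge1$ and $n\ge g-1$, and
\[
2g-2\ge l=(j+1)n+V\cdot C_0\ge 2g-2 .
\]
So we are in the borderline case, $C_0$ is disjoint from $V$, and $j=1$ or $g=1$. The argument for $j=0$ now applies to $C_0$. This proves (1).

For (3), let $l<g$, so that $V$ is stable and $g\ge1$. A current $kV+C_0\in\M_A$ with $k\ge1$ has $l=kn+V\cdot C_0\ge g-1$. Therefore
\begin{equation}\label{lowl}
l=n=g-1,\qquad C_0\cap V=\emptyset,\qquad k=1\ \text{or}\ g=1 .
\end{equation}
Its line bundle is $N^k$, which has no sections by (G2) and (G3). This proves (3).

By (G4), (1) and \eqref{dAB}, the strata of $\cP$ have dimension at most $2d_B+2l-2g=2d_A-2$. For $l\ge g$, each of the exceptional conditions on $D$ has codimension at least two. This gives (4). Finally, the argument for $j=0$ applies also to the class $A$, because $A\cdot E\ge B\cdot E$ for every exceptional sphere $E\ne V$. This gives (2).
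\end{proof}

Generic constraints are transverse to all strata. So constraints of total degree $2d_A$ cut out a finite subset of $\M_A^\circ$, and nothing else in the compact space $\widehat\M_A$. Generic homologies between constraints likewise cut out compact weighted cobordisms in $\M_A^\circ$. Hence, for our fixed $J$, the number $GT_A^V(\alpha;\beta)$ is finite and depends only on the classes $\alpha$ and $\beta$. The same holds for counts on $\M_B^*$, and by (T2) these compute $Gr_B$.

\subsection{Loops}

Let $u:\Sym^lV\to\Pic^lV$ be the Abel-Jacobi map. Identify $H^*(\Pic^lV)$ with $\Lambda^*H_1(V)$ so that $u^*\gamma=\gamma$. Poincar\'e's formula states that
\begin{equation}\label{poincare}
u_*(\eta^b\xi)=\theta_{b+g-l}\,\xi .
\end{equation}

\begin{lemma}\label{loops}
\begin{enumerate}
\item $GT^V_A(\alpha;\xi\beta)=GT^V_A(\alpha\xi;\beta)$ for $\xi\in\Lambda^*H_1(V)$.
\item The weighted number of pairs in $\cP$ satisfying constraints $\alpha$ and $\beta$ of total degree $2d_A-2$ is $Gr_B(\alpha\,u_*\beta)$.
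\end{enumerate}
\end{lemma}

\begin{proof}
We move one loop $\gamma\subset V$ at a time. Impose all the other constraints. By Lemma \ref{dim}, the solutions form a closed weighted 1-manifold in $\M_A^\circ$. Each of its circles sweeps out a 3-cycle in $X$, whose intersection with $V$ is the 1-cycle swept out by the divisors. The intersection number of $\gamma$ with the 1-cycle in $V$ equals its intersection number with the 3-cycle in $X$. The latter is unchanged when $\gamma$ is pushed off $V$. This proves (1).

The number in (2) is the intersection number, in $\Pic^lV$, of a cycle dual to $u_*\beta$ with the image under $C'\mapsto L(V+C')$ of the currents in $\M_B^*$ satisfying $\alpha$. On each component of $\M^*_B$, this map is a translate of $C'\mapsto\cO(C_0\cap V)$. Represent the monomials in $u_*\beta$ by intersections of generic real codimension one subtori. The argument for (1) replaces these, one at a time, by loops in $X\setminus V$.
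\end{proof}

\section{The Contribution of a Curve Containing $V$}\label{local}

This section concerns the absolute local counts of (T3). We show that adding $V$ to a current does not change its count, provided that the additional point constraints lie on $V$. The current may contain multiply covered tori which meet $V$.

\begin{prop}\label{glue}
Let $J\in\JV$, and let $C'$ be a nondegenerate good current in class $B$. Suppose that $C'=C_0$ with $C_0$ transverse to $V$, or that $C'=V+C_0$ and $n=g-1\ge1$, where in both cases $V\not\subset C_0$. Put $L=L(V+C')$, and assume:
\begin{itemize}
\item[(a)] $Q\subset C_0\setminus V$ is a set of $d_B$ points which cuts out $C'$ transversally;
\item[(b)] $P\subset V\setminus C_0$ is a set of $l-g+1$ points with $H^0(L(-P))=0$;
\item[(c)] $L$ has a section $\sigma_V$ with simple zeros, none of them on $C_0$.
\end{itemize}
Then $V+C'$ is isolated among the currents through $P\cup Q$, and
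\[
\#\{V+C'\}=\#\{C'\}.
\]
\end{prop}

\begin{proof}
The bundle $L(-P)$ has degree $g-1$, so it is acyclic. In particular $H^1(L)=0$. By Lemma \ref{abel}, conditions (b) and (c) persist for currents near $C'$.

Every current through $P$ which is close to $V+C'$ contains $V$. Otherwise Lemma \ref{abel} would give a divisor of $L$ containing $P$. This remains true as $J$ varies subject to \eqref{decay}. So if $S$ is a compact open set of solutions through $Q$ near $C'$, then $V+S$ is a compact open set of solutions through $P\cup Q$. The difference
\[
\epsilon(S)=\#(V+S)-\#S
\]
is additive and homotopy invariant. We must show that $\epsilon(\{C'\})=0$.

Components disjoint from $V$ contribute the same factor to both counts, so we discard them. Then either $C'=V$, or $C'=\sum m_iC_i$ with every $C_i$ meeting $V$. We use induction on $\sum(m_i-1)$, and assume the proposition for all smaller values.

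\smallskip
\emph{Step 1. A model near the support.} Choose the tubular neighborhood of $V$ so that the $C_i$ are unions of fibers in it. Cut off the tensor \eqref{normal} in the region $|w|\le\delta$. Along this homotopy \eqref{decay} is preserved, and so is the condition $c=0$ that a fiber be holomorphic. The normal operator of $C_i$ changes by first order terms of size $O(\delta)$, and by bounded zeroth order terms supported on discs of radius $O(\delta)$. For small $\delta$ the current stays nondegenerate and (a) is preserved. So we may assume $J=J_N$ near $V$. If $C'=V$, go to Step 4.

Near $C_i$, choose a tubular neighborhood with fiber coordinate $v$ which extends the product charts at $C_i\cap V$. Without changing the normal operator, we may assume that $J=J_F$ near $C_i$, where $F$ vanishes over fixed discs around $C_i\cap V$. All further changes of $F$ will be supported off these discs. Thus $V$ and the structure near it stay fixed.

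\smallskip
\emph{Step 2. Varying one component.} Keep $C_2,C_3,\dots$ fixed. Consider pairs $(F,s)$, where $s$ is a small section over $C_1$ which vanishes at $Q\cap C_1$ and solves $\db s=F(s)$. The linearized operator, on sections vanishing at $Q\cap C_1$, has index zero.

Call the pair \emph{regular} if this operator is invertible. Call it \emph{nondegenerate} if, in addition, the current obtained from $C'$ by replacing $C_1$ with the graph of $s$ is nondegenerate. For a nondegenerate pair let $\epsilon(F,s)$ be the value of $\epsilon$ on that current. It is locally constant. It is also unchanged when we add to $F$ a term vanishing to second order on the graph.

The affine space of available normal operators contains nondegenerate complex linear ones, since every line bundle of the given degree can be obtained. On any line through a nondegenerate operator, the degenerate ones form a discrete set, by analytic Fredholm theory. So nondegenerate pairs are dense.

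If $m_1=1$, the curves near $C_1$ are graphs. If $m_1>1$, an irreducible curve near the torus $C_1$ has arithmetic genus one, and its normalization covers $C_1$. It is therefore an embedded graph over an unbranched cover, and distinct such curves are disjoint. In both cases the curves other than the graph of $s$ can be made transversal by varying $F$ away from that graph.

Given any pair $(F,s)$, add to $F$ a generic term $R$ vanishing to second order on the graph. The nearby solutions then form a countable set. Hence the current of $(F+R,s)$ has arbitrarily small compact open neighborhoods $S$ among the solutions. If $F'$ is close to $F+R$ and all its solutions $s'$ near $s$ are nondegenerate, then
\begin{equation}\label{cluster}
\sum_{s'}\epsilon(F',s')=\epsilon(S).
\end{equation}
Indeed, for generic $F'$ the set $S$ breaks into finitely many nondegenerate good currents. In each of them, $m_1C_1$ is replaced by a sum $\sum_h m_h'C_h'$, where $C'_h$ has degree $k_h$ over $C_1$ and $\sum m_h'k_h=m_1$. Unless there is a single $C_h'$ and it has degree one, $\sum(m_h'-1)<m_1-1$. In that case $\epsilon$ vanishes by induction.

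If $(F,s)$ is regular, the sum in \eqref{cluster} has one term. So $\epsilon$ is constant on the nondegenerate pairs near $(F+R,s)$. The same holds near $(F,s)$: to a nearby pair $(F',s')$ add the term $R$, translated fiberwise by $s'-s$. We conclude that \emph{$\epsilon$ extends to a locally constant function on the regular pairs.}

\smallskip
\emph{Step 3. Crossing a wall.} Let $D$ be an index zero operator as above and let $0\ne s_0\in\ker D$. By unique continuation, the allowed variations of $D$ move $Ds_0$ in every direction of the cokernel. So the operators with one-dimensional kernel form a hypersurface, and those with larger kernel lie in countably many submanifolds of codimension at least two.

Join the given operator to any nondegenerate complex linear one by two segments with a generic common endpoint. This gives a path $F_t$ of fiberwise linear terms which crosses the hypersurface transversally, finitely many times, and is regular elsewhere. We claim that $\epsilon(F_t,0)$ is multiplied by $-1$ at each crossing.

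Let the crossing be at $t=0$, with kernel spanned by $s_0$. Choose a normal valued $(0,1)$-form $\kappa$ such that both $\kappa$ and $|s_0|^2\kappa$ are nonzero in the cokernel. Let $R$ be $|v|^2\kappa$ plus generic terms of higher order, and consider $F_t+R+\lambda\kappa$. After rescaling the variables, the Lyapunov-Schmidt reduction is
\[
\lambda+tx+x^2+\dots=0 ,
\]
where $x$ is the coordinate on the kernel. The omitted terms have weight at least three when $t,x,\lambda$ have weights $1,1,2$.

The solutions form a surface with coordinates $(t,x)$. The non-regular ones form a curve tangent to $t+2x=0$, which divides the surface into two halves. By Step 2, $\epsilon$ is constant on each half. The projection to $(t,\lambda)$ is a fold. Some of its fibers are empty, so $\epsilon(S)=0$ in \eqref{cluster}. Others consist of one point in each half, so the two constants are opposite. The solutions $s=0$, $\lambda=0$ lie in different halves for $t<0$ and for $t>0$. This proves the claim.

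We apply this to each component in turn. It then suffices to prove $\epsilon=0$ for one choice of nondegenerate complex linear operators on the $C_i$. Now $J$ is integrable near the support of $Z=V+C'$, and $\#\{C'\}=1$.

\smallskip
\emph{Step 4. The integrable case.} Consider the exact sequence
\begin{equation}\label{seq}
0\to\cO_{C'}(C')\to\cO_Z(Z)\to L\to0 .
\end{equation}
The sheaves $\cO_{C'}(C')(-Q)$ and $L(-P)$ are acyclic. For a torus of multiplicity $m$ this holds because the first sheaf is filtered by the first $m$ powers of the normal bundle, which are nontrivial of degree zero. Hence $H^1(\cO_Z(Z))=0$, and evaluation at $P\cup Q$ is an isomorphism on $H^0(\cO_Z(Z))$.

The space of divisors \cite{Do} is therefore smooth at $Z$, with tangent space $H^0(\cO_Z(Z))$, because the obstructions lie in $H^1(\cO_Z(Z))$; see \cite{Mu}. Exactly one divisor near $Z$ passes through any set of points near $P\cup Q$. If some nearby divisor is smooth, choose the points on it. It is then the only solution, and it is transversally cut out with complex linear operator. So $\#\{Z\}=1$, as required.

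It remains to find a smooth nearby divisor. If $C'=V$, take $w^2=t\sigma_V$. Otherwise lift $\sigma_V$ to a section $\sigma$ of $\cO_Z(Z)$. By (c), $\sigma$ does not vanish at the points of $C'\cap V$.

Let $T$ be a component of multiplicity $m\ge2$, with normal bundle $N_T$. Then $\sigma|_T$ is a meromorphic section of $N_T^m$ with simple poles at $T\cap V$. Its polar parts are fixed by $\sigma_V$, and they determine it since $N_T^m$ is acyclic. We use the freedom left in Step 3 to make its zeros simple.

Take a smooth section $\varsigma$ of $N_T^m$ with these polar parts and with simple zeros in general position. Require it to be meromorphic on the fixed discs and near its zeros. The operator $\db-\db\varsigma/(m\varsigma)$ on $N_T$ is an allowed one, and it makes $\varsigma$ meromorphic. It is nondegenerate, because general zeros make $N_T$ non-torsion. For this choice $\sigma|_T=\varsigma$.

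Let $Z_t$ be a family of divisors with tangent $\sigma$. Its local equations are $f+t\sigma+O(t^2)$. Near a singular point of $Z$ we have $f=v^m$ or $f=v^mw$. Where $\sigma\neq0$, applying $v\partial_v$ to the equation gives $-mt\sigma+o(t)$ on $Z_t$, which is nonzero. At a zero of $\sigma|_T$, the derivative along $T$ is $t\,\partial\sigma+o(t)$, which is also nonzero. Hence $Z_t$ is smooth for small $t\ne0$.
\end{proof}

\section{Proof of the Main Result}\label{proof}

We first treat the case of no constraints on $V$, and then move points off $V$ one at a time.

\begin{lemma}\label{base}
If $\deg\alpha=2d_A$, then $GT^V_A(\alpha;1)=Gr_A(\alpha)-Gr_B(\alpha)$.
\end{lemma}

\begin{proof}
Suppose $l\ne g-1$. Then $Gr_B(\alpha)=0$ for reasons of degree. No current containing $V$ satisfies $\alpha$, because either $d_B<d_A$ or $\M_B=\emptyset$. Now use (T2).

If $l=g-1$, the solutions containing $V$ are the currents $V+C'$, where $C'\in\M_B^*$ satisfies $\alpha$. By \eqref{lowl} they are good and nondegenerate. Every multiple of $V$ which occurs has weight 1, by (T1). So these solutions contribute $Gr_B(\alpha)$ to $Gr_A(\alpha)$.
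\end{proof}

\begin{prop}\label{step}
$GT^V_A(\alpha U;\beta)-GT^V_A(\alpha;\eta\beta)=Gr_B(\alpha\,u_*\beta)$.
\end{prop}

\begin{proof}
Impose generic constraints $\alpha$ and $\beta$ of total degree $2d_A-2$ on $\widehat\M_A$. In $\cP$ they cut out finitely many pairs $(C',D)$, all of the type described in Lemma \ref{dim}(4). By Lemma \ref{loops}, their weighted number is the right side.

Choose a generic $p\in V$. It lies on none of these divisors $D$, and on no component of these currents $C'$ other than $V$. The solutions through $p$ which do not contain $V$ are counted by $GT_A^V(\alpha;\eta\beta)$.

Move $p$ to a generic nearby point $p'\notin V$. Each of these solutions persists with the same sign. By compactness, every other solution through $p'$ is close to one of the pairs $(C',D)$. It suffices to show that the weighted number of solutions near such a pair equals the weight of that pair.

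On a small neighborhood $\mathcal U$ of the pair in $\widehat\M_A$, the constraints are given by an equation $G=0$. Here $G:\mathcal U\to\mathbb R^{2d_A-2}$ is continuous and smooth on strata, and it restricts to a chart of $\cP$. No current in $\mathcal U\setminus\cP$ contains $p$, since $p\notin D$.

Let $G_t$ be a homotopy whose restrictions to $\cP$ vanish only at our pair. For $p'$ close to $p$, the solutions of $G_t=0$ through $p'$ stay in a compact subset of $\mathcal U\setminus\cP$. After a generic perturbation they form a cobordism in $\M_A^\circ$, so their weighted number is constant.

If $G$ and $G_1$ both restrict to charts centered at the pair, then $G$ is homotopic in this way, along a straight line, to $\Lambda G_1$ for an invertible matrix $\Lambda$. Passing from $G$ to $G_1$ thus multiplies both the number of solutions and the weight of the pair by the sign of $\det\Lambda$. So we are free to choose the constraints.

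First choose $d_B$ points $Q$ on $C'\setminus V$ which cut out $C'$ transversally. This is possible for the following reason. Two independent solutions $s,s'$ of a real linear Cauchy-Riemann equation are independent over $\mathbb R$ at some point, which we may take off $V$. Otherwise $s'=fs$ on an open set with $f$ real, which forces $\db f=0$, so $f$ is constant. Thus each new point can be chosen to lower the dimension of the kernel by two.

Next, $L=\cO(D)$ has $h^0(L)=l-g+1$. So we can choose $l-g$ points of $D$ which are contained in no other divisor of $L$. Let $G_1$ impose these points and $Q$. The weight of the pair for $G_1$ is $\#\{C'\}$, since the conditions on the projective space $|L|$ are complex linear.

Let $P$ consist of $p$ and the $l-g$ chosen points. Then $H^0(L(-P))=0$, because $p\notin D$, and Proposition \ref{glue} applies. Move $p$ to $p'$ and perturb the other points generically, keeping those of $P$ on $V$. The resulting solutions near $V+C'$ do not contain $V$. By Lemma \ref{abel} they lie in $\mathcal U$, and they are transversally cut out in $\M_A^\circ$. Their weighted number is therefore $\#\{V+C'\}=\#\{C'\}$.
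\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{loops}(1) we may absorb $\xi$ into $\alpha$. Apply Proposition \ref{step} $b$ times and use \eqref{poincare}:
\[
GT^V_A(\alpha;\eta^b)=GT^V_A(\alpha U^b;1)-\sum_{h=0}^{b-1}Gr_B\big(\alpha\,U^{b-1-h}\,\theta_{h+g-l}\big).
\]
Put $i=h+g-l$ and use Lemma \ref{base}. If $l\ge g$, this is \eqref{formula}. If $l=g-1$, the term $i=0$ is supplied by Lemma \ref{base}. If $l<g-1$, then $Gr_B=0$ by Lemma \ref{dim}(3).

For \eqref{formulaRu}, repeat the argument on the connected components of $\M_A^\circ$ which consist of connected curves of multiplicity one. We need only decide which $C'$ contribute.

In Lemma \ref{base}, \eqref{lowl} shows that $V+C'$ is such a curve only for $C'=0$. Since $B\cdot V=0$ there, this is also the only current counted by $Gr_B^+$.

In Proposition \ref{step}, consider a solution near $(C',D)$, and suppose first that $V\not\subset C'$. Exactly one of its components has $V$ in its limit, and that component has multiplicity one. The other components converge into $C'$. They cannot meet $V$, since $D$ is disjoint from $C'$. So the solution is connected exactly when every component of $C'$ meets $V$.

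If $C'=V+C_0$, then $V$ is rigid and $V^2>0$. The part of the solution near $2V$ is a single curve, and the solution is connected exactly when $C_0=0$. In both cases the currents $C'$ which contribute are those counted by $Gr^+_B$.
\end{proof}

\begin{remark}
When $l\ge g$, condition (A) is used only to prove Lemma \ref{dim}(1). If $X$ is minimal, \eqref{count} gives
\[
2d_B-2\sum d_i\ge j(l+V\cdot C_0-2g+2),
\]
and $V\cdot C_0\ge l$ if $n\le0$. So Theorem \ref{main} also holds when $X$ is minimal, $V^2\le0$ and $A\cdot V\ge g$.
\end{remark}

\section{Some Calculations}\label{calc}

We assume (A) and (B) throughout this section.

\subsection{Contact Orders}

Initial data on $V$ in the sense of \cite{DL} consist of contact orders $s_1,\dots,s_r$ with sum $l$, and of submanifolds $Y_1,\dots,Y_r\subset V$. Each $Y_i$ is a point, a loop or $V$ itself, and the loops $\gamma_1,\dots,\gamma_q$ are pairwise disjoint. Put $Y=\prod Y_i$ and define
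\[
f:Y\to\Sym^lV,\qquad f(y)=\sum s_iy_i .
\]
Let $\beta_f$ be dual to $f_*[Y]$. We take $Ru_A^V(\alpha;\beta_f)$ and $GT^V_A(\alpha;\beta_f)$ as the invariants of these data. They count all solutions, each with the multiplicity obtained by perturbing $f$. When some $s_i>1$, the solutions may include non-reduced curves.

The class $\beta_f$ is given by the classical de Jonqui\`eres construction. Restrict the tautological section on $\Sym^lV\times V$ to the subscheme $\sum s_iy_i$. This gives a section of a bundle of rank $l$ over $\Sym^lV\times Y$, which vanishes transversally on the graph of $f$. Filtering the subscheme gives, up to the orientation of $Y$,
\begin{equation}\label{dJ}
\beta_f=\int_Y\ \prod_{i=1}^r\prod_{j=0}^{s_i-1}\Big(\mathcal D_i+jK_i-\sum_{h<i}s_h\Delta_{hi}\Big).
\end{equation}
Here $\mathcal D_i$, $K_i$ and $\Delta_{hi}$ are the pullbacks of the universal divisor, the canonical class of $V$ and the diagonal. Together with Theorem \ref{main}, this computes the invariants for all contact orders.

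\begin{cor}\label{homological}
Let $V$ and $V'$ be homologous connected symplectic surfaces in $(X,\omega)$. Take initial data on them of the same type, with the same contact orders, such that corresponding loops are homologous in $X$. Then the invariants relative to $V$ and $V'$ agree. They vanish if one of the loops is null-homologous in $X$.
\end{cor}

\begin{proof}
The surfaces have the same genus, by adjunction. The odd K\"unneth components of $\mathcal D_i$ and $\Delta_{hi}$ are given by the intersection form of $V$. So each term of \eqref{dJ} is a product of powers of $\eta$ and $\theta$, of loops, and of intersection numbers of loops, in which each loop is used once. The intersection numbers vanish. Hence $\beta_f$ is $\gamma_1\cdots\gamma_q$ times a polynomial in $\eta$ and $\theta$, which depends only on $g$, the $s_i$ and the dimensions of the $Y_i$.

The image of $\theta$ in $\Lambda^2H_1(X)$ is the form $(x,y)\mapsto\langle x\cup y,V\rangle$ on $H^1(X)$. It depends only on the class of $V$, and so does $Gr^+$. Now apply Theorem \ref{main}.
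\end{proof}

\subsection{Manifolds with $b^+>1$}

In this case Taubes \cite{T2} proved that $Gr_A$ is the Seiberg-Witten invariant, and that it vanishes unless $d_A=0$. Write $SW(A)=Gr_A(1)$. Substitution in \eqref{formula} gives the following.

\begin{cor}
If $b^+(X)>1$ and $d_A\ge0$, then
\[
GT^V_A(1;\eta^{d_A})=SW(A)-SW(A-V).
\]
The invariant vanishes on all other monomials in $U$, $\eta$ and classes of degree one.
\end{cor}

For a K3 surface, (A) and (B) always hold, and $SW(A)=0$ for $A\ne0$. So for every connected symplectic surface $V$, the invariant $GT_A^V$ vanishes unless $A=0$ or $A=V$. For $g\ge1$ we get $GT_V^V(1;\eta^{g-1})=-1$. The vanishing theorem of \cite{DL} for K3 surfaces required $V$ to be deformation equivalent to an algebraic curve, and did not compute the class $A=V$.

\section{The Role of the Hypotheses}\label{examples}

Each of the first three examples exhibits two nonempty open sets of almost complex structures on which the generic counts differ.

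\begin{example}[The normal operator]\label{ex1}
Let $V^2=g-1\ge1$ and $A=V$. For instance, blow up 14 points on a plane quartic. Then $V$ is stable and $d_A=0$. Allow all $J$ which preserve $V$, as in \cite{DL}. For generic such $J$, all currents in class $A$ are good and nondegenerate, by the proof of Lemma \ref{dim}. The number of connected ones other than $V$ is
\[
Ru_A(1)-\operatorname{sign}D_V .
\]

The sign is $+1$ if $D_V$ is complex linear and invertible. Now choose $N$ with $h^0=h^1=1$, and add a small antilinear term which induces a nonzero map from the kernel to the cokernel. That map is antilinear, so the sign is $-1$. Both operators occur, also for compatible structures, since the linear part of $F$ in \eqref{normal} can be prescribed freely. The two counts differ by 2.

The index count in \cite{DL} gives codimension two for curves falling into $V$. It relies on rescaling the normal direction by $\mathbb C^*$, which requires $D_V$ to be complex linear.
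\end{example}

The next two examples use the following observation. Let $Y$ be an embedded curve with complex linear normal operator, whose normal bundle $M$ has no holomorphic sections. Let currents different from $2Y$ converge to $2Y$. Rescale the fiber coordinate $v$ so that $\max|v|=1$ on each of them. A subsequence converges to a compact curve of degree two in the total space of $M$. Its trace is a section of $M$ and so vanishes. The limit is therefore $v^2=\sigma$, with $0\ne\sigma\in H^0(M^2)$. If $\sigma$ has simple zeros, the limit is smooth and the rescaled currents are graphs over it.

\begin{example}[Stability]\label{ex2}
Let $g\ge4$, $V^2=g-2$ and $A=2V$. Such $V$ is obtained by blowing up points on any symplectic surface of genus $g$ and larger square. Then (B) holds, $l=2g-4$ and $d_A=g-4$. Impose a general set $P$ of $g-4$ points of $V$.

For general $N$ we have $H^0(N)=0$, and $H^0(K_V\otimes N^{-1})$ is spanned by one form $\phi$. The sections of $N^2$ vanishing at $P$ are the multiples of one section $\sigma$. It has simple zeros, and $H^1(N^2(-P))=0$. The solutions for $J_N$ near $2V$ are the curves $\Sigma_t=\{w^2=t\sigma\}$. For $t\ne0$ their constrained operator has kernel $\mathbb C$ and cokernel $H^1(N)=\mathbb C$.

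Let $F=O(|w|^2)$. After rescaling by $|t|^{1/2}$, the structure $J_F$ differs from $J_N$ by $O(|t|^{1/2})$. By the observation above and Lyapunov-Schmidt reduction, the solutions near $2V$, other than $2V$, are the zeros of a function
\[
o_F(t)=\int_{\Sigma_t}\pi^*\phi\wedge F+O(|t|^{3/2}).
\]
Take $F_0=\kappa_0w^2$ and $F_1=\kappa_1|w|^2$, with the forms $\kappa_i$ supported away from the zeros of $\sigma$. For suitable $\kappa_i$ the leading terms are $t$ and $|t|$. Neither vanishes for $t\neq0$. So $2V$ is an isolated solution for $J_{F_0}$ and $J_{F_1}$. It stays uniformly isolated under small perturbations in $\JV$, since these change the leading term by a small multiple of $|t|$. Let $c_0$ and $c_1$ be the two values of $\#\{2V\}$.

Now let $F$ equal $F_1$ for $|w|\le\delta$ and $F_0$ for $|w|\ge2\delta$, with $\delta$ very small. Then $o_F$ has winding number 0 on circles $|t|\ll\delta^2$, and winding number 1 on circles $|t|\gg\delta^2$. Its zeros have signed count 1. Applying (T3) to the homotopy from $F_0$ to $F$ gives $c_0=c_1+1$.

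For generic $J\in\JV$, the only current in class $V$ is $V$ itself, by \eqref{count} and $d_V=-1$. So $2V$ is the only solution containing $V$. Hence for generic $J$ near $J_{F_i}$,
\[
GT^V_A(1;\eta^{g-4})=Gr_A(U^{g-4})-c_i .
\]
The two values differ by 1. The same is true for $Ru_A^V$, since the curves near $2V$ are connected.
\end{example}

\begin{example}[Tangency]\label{ex3}
Let $X$ be the projectivization of a general stable bundle of rank two and odd degree on a curve of genus two. It has no sections of negative square, and a finite nonzero number of sections $Y_i$ of square one \cite{LN}. Their normal bundles $M_i$ are general, since the surfaces having a section with a given normal bundle form a one-parameter family in a three-dimensional moduli space. Thus $M_i$ is acyclic, and $H^0(M_i^2)$ is spanned by a section $\sigma_i$ with simple zeros.

Let $V$ be the fiber over a point $x$, and let $A=2Y_1$. Then $d_A=1$ and $l=2$, and (A) and (B) hold. Impose one contact of order two, at an unspecified point. For generic nearby $J$, the solutions are embedded curves tangent to $V$, together with the doubles of the perturbed $Y_i$.

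By the observation above, the curves near $2Y_i$ form a punctured disc, modeled on $v^2=t\sigma_i$. The multiplicity of $2Y_i$ is the winding number about the puncture of the discriminant of $C\cap V$. Up to a constant, this discriminant is $\sigma_i(x)t+o(|t|)$. If no $\sigma_i$ vanishes at $x$, all the multiplicities are 1.

Now add $F=\varepsilon\kappa\bar v$ near $Y_1$, where $\kappa$ is supported away from $V$, the other $Y_i$ and the zeros of $\sigma_1$. To first order in $\varepsilon$, the rescaled curve is $v^2=t\sigma_1+\varepsilon\tau$, where $\db\tau=2\kappa|t\sigma_1|$. At a zero $x_0$ of $\sigma_1$ we have $\tau(x_0)=c|t|$. We can arrange $c\ne0$, because $H^1(M_1^2(-x_0))\neq0$.

Choose $x$ near $x_0$ with $0<|\sigma_1(x)|\ll\varepsilon\ll1$, and not a zero of any $\sigma_i$. The term $\varepsilon c|t|$ then dominates the discriminant, so the multiplicity of $2Y_1$ becomes 0. The other multiplicities are unchanged, and all of them are stable under small perturbations of $J$. The total count is invariant by Theorem \ref{main}. Hence the signed number of embedded tangent curves changes by 1.
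\end{example}

\begin{remark}
Condition (B) cannot simply be omitted from Theorem \ref{main}. In $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, take the sphere $V=3H-2E$, and let $A=4H$, $\alpha=U$ and $b=13$. Since $l=12$, the left side of \eqref{formula} vanishes. The right side is $Gr_{4H}(U^{14})-Gr_{H+2E}(U)=1-0$. We make no claim about the invariance of the relative count when (B) fails.
\end{remark}

\begin{thebibliography}{HLR}

\bibitem[Ch]{Ch} G. Chen, \emph{Computing the $U$ maps on ECH of prequantization bundles}, arXiv:2608.16625.

\bibitem[DL]{DL} J. G. Dorfmeister and T.-J. Li, \emph{Relative Ruan and Gromov-Taubes invariants of symplectic 4-manifolds}, arXiv:0912.0651.

\bibitem[Do]{Do} A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem[DO]{DO} M. D\"urr and Ch. Okonek, \emph{Relations for virtual fundamental classes of Hilbert schemes of curves on surfaces}, arXiv:math/0408130.

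\bibitem[FS]{FS} M. Farajzadeh-Tehrani and P. Safari, \emph{Relative Seiberg-Witten invariants and a sum formula}, arXiv:2009.09531.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[HLR]{HLR} J. Hu, T.-J. Li and Y. Ruan, \emph{Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. 172 (2008), 231--275.

\bibitem[IP1]{IP1} E.-N. Ionel and T. H. Parker, \emph{Relative Gromov-Witten invariants}, Ann. of Math. 157 (2003), 45--96.

\bibitem[IP2]{IP2} E.-N. Ionel and T. H. Parker, \emph{The Gopakumar-Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018), 1--64.

\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. 266 (1983), 55--72.

\bibitem[LR]{LR} A.-M. Li and Y. Ruan, \emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent. Math. 145 (2001), 151--218.

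\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov-Witten theory}, Topology 45 (2006), 887--918.

\bibitem[McD]{McD} D. McDuff, \emph{Lectures on Gromov invariants for symplectic 4-manifolds}, arXiv:dg-ga/9606005.

\bibitem[Mu]{Mu} D. Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Ann. of Math. Studies 59, Princeton, 1966.

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{The symplectic Thom conjecture}, Ann. of Math. 151 (2000), 93--124.

\bibitem[R]{R} Y. Ruan, \emph{Symplectic topology and complex surfaces}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994.

\bibitem[T1]{T1} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996), 818--893.

\bibitem[T2]{T2} C. H. Taubes, \emph{Seiberg-Witten and Gromov Invariants for Symplectic 4-Manifolds}, International Press, 2000.

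\bibitem[U]{U} M. Usher, \emph{The Gromov invariant and the Donaldson-Smith standard surface count}, Geom. Topol. 8 (2004), 565--610.

\end{thebibliography}

\end{document}
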